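\documentclass{amsart}
\title[A short proof of the local law for anticommutators]{A short proof of the local limit law for the anticommutator of independent Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RRR}{{\mathcal{R}}}
\newcommand{\Kbold}{{\mathbf{K}}}
\newcommand{\Ebold}{{\mathbf{E}}}
\newcommand{\ubold}{{\mathbf{u}}}
\newcommand{\vbold}{{\mathbf{v}}}
\newcommand{\hhh}{{\mathfrak{h}}}
\newcommand{\ii}{{\mathrm{i}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\Mat}{{\mathrm{Mat}}}
\newcommand{\trace}{{\mathrm{tr}\,}}
\newcommand{\norm}[1]{{\left\Vert #1\right\Vert}}
\newcommand{\hs}[1]{{\left\Vert #1\right\Vert}_{\mathrm{HS}}}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Corollary}[subsection]{Corollary}

\begin{document}
\begin{abstract}
We give a short proof of Anderson's local limit law for the anticommutator of independent Wigner matrices, with no loss in the hypotheses, the spectral domain, the error term or the tail bound. The main point is that the approximate Schwinger-Dyson equation of the problem is triangular. Three substitutions reduce it to a scalar cubic, and one factorization controls the cubic, so no stability theory for matrix equations is needed. As a byproduct we obtain delocalization of all eigenvectors, including those at the edge, up to a power of $\log N$.
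\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of the main result}

This paper gives a short proof of the local limit law of Anderson \cite{Anderson} for $UV+VU$, where $U$ and $V$ are independent Wigner matrices. Anderson combined the method of Erd\H{o}s, Yau and Yin \cite{EYY} for the local semicircle law with the linearization trick of \cite{HT}, \cite{HST} and \cite{AndersonNorm}. Optimal local laws for classes of polynomials containing the anticommutator were later proved by Erd\H{o}s, Kr\"uger and Nemish \cite{EKN} in the bulk and by Fronk, Kr\"uger and Nemish \cite{FKN} at the edge. The first of these is an input to the recent universality theorem of Guionnet, Huang and Wang \cite{GHW}. The later laws need more machinery. They also allow losses of $N^\epsilon$ in the error and in the spectral scale, so they do not contain Anderson's theorem. For that theorem as stated, the only earlier proof known to us is the original one.

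\subsection{Setup for the main result}
The setting is that of \cite{Anderson}, which we cite by the numbering of the arXiv version of August 2013. General notation is collected in \S\ref{section:Notation}.

\subsubsection{Random matrices}
Let $\alpha_0>0$, $\alpha_1\geq 1$ and $N\geq 2$. We consider random hermitian $U,V\in\Mat_N$ subject to the following conditions.
\begin{align}
\label{equation:Moments}
&\norm{U(i,j)}_p\vee\norm{V(i,j)}_p\leq p^{\alpha_0}\sqrt{\alpha_1/N}\quad\text{for all $i,j$ and all $p\in[2,\infty)$.}\\
\label{equation:Independence}
&\text{The variables $U(i,j)$ and $V(i,j)$, $i\leq j$, are independent and centered.}\\
\label{equation:Variance}
&\Ebold|U(i,j)|^2=\Ebold|V(i,j)|^2=1/N\quad\text{for $i\neq j$.}
\end{align}

\subsubsection{The limit law}
For $z\in\hhh$ put $m=\int(t-z)^{-1}\mu(dt)$, where $\mu$ is the law of $\ubold\vbold+\vbold\ubold$ for free standard semicircular variables $\ubold$ and $\vbold$. Then $\Im m>0$ and $|m|\leq 1/\Im z$. By a theorem of Nica and Speicher \cite[Eq.~(1.15)]{NicaSpeicher}, written in the sign convention of \cite{Anderson},
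\begin{equation}\label{equation:Cubic}
P(m)=0,\quad\text{where}\quad P(s)=zs^3-s^2-zs-1.
\end{equation}
As in \cite{Anderson}, we take this description of $m$ as given. Apart from textbook facts it is the only result used without proof.

\subsubsection{Distance to the edge}
Put
$$\zeta=\sqrt{\frac{11+5\sqrt5}{2}}\quad\text{and}\quad h=|z-\zeta|\wedge|z+\zeta|\wedge 1.$$
The points $\pm\zeta$ are the endpoints of the support of $\mu$.

\begin{Theorem}[Anderson]\label{Theorem:Main}
Under \eqref{equation:Moments}--\eqref{equation:Variance} there is a random variable $\Kbold\geq1$ for which the following two statements hold.

(i) On the event $[\norm{U}\vee\norm{V}\leq4]$,
$$\bigvee_{i=1}^N\left|(UV+VU-z)^{-1}(i,i)-m\right|\leq\frac{\Kbold}{\sqrt{Nh\Im z}}$$
for all $z\in\hhh$ with $|\Re z|\vee\Im z\leq 8$ and $\Kbold^2/N\leq h^2\Im z$.

(ii) For all $t>0$,
$$\Pr(\Kbold>t^{2\alpha_0+1})\leq e^2N^3\exp(-\beta t),$$
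where $\beta>0$ depends only on $\alpha_0$ and $\alpha_1$.
\end{Theorem}

This contains \cite[Theorem 1.2]{Anderson}. There $z$ must satisfy the stronger condition $4c^2\Kbold^2/N\leq h^2\Im z$ for a certain constant $c\geq1$, and the prefactor in (ii) is an unspecified $\beta_0N^{\beta_1}$.

A short additional argument gives the following.

\begin{Corollary}\label{Corollary:Delocalization}
Let $\Kbold$ be the variable constructed in the proof of Theorem \ref{Theorem:Main}. On the event $[\norm{U}\vee\norm{V}\leq4]$, every unit eigenvector $v$ of $UV+VU$ satisfies
$$\bigvee_{i=1}^N|v(i)|\leq C\Kbold/\sqrt N$$
with an absolute constant $C$.
\end{Corollary}

At the edge the bound of \cite[Corollary 1.3]{Anderson} is of order $(\Kbold^2/N)^{1/6}$, and its improvement was posed there as a problem. For identically distributed entries the bound $N^{-1/2+\epsilon}$ at the edge is in \cite{FKN}.

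\subsection{Comments on the method of proof}

\subsubsection{}
From \cite{Anderson}, and through it from \cite{EYY}, we keep the general plan: linearize, apply Schur's formula, and move toward the real axis by continuity. We also keep Anderson's idea of putting all the randomness into one statistic and proving a deterministic theorem in terms of it. Our linearization is his up to a change of basis; see also \cite[Example 2.2]{GHW}.

\subsubsection{}
The main change concerns stability. In \cite[\S\S3--5]{Anderson} the derivative of the Schwinger-Dyson equation, an operator on $\Mat_3$, is inverted explicitly. The inverse is estimated through a geometric study of the cubic, and a fixed point argument then handles the nonlinear equation. We solve the approximate equation directly, one block at a time (Theorem \ref{Theorem:Stability}), and get what we need about the cubic from the identity \eqref{equation:Factorization}. That the \emph{exact} matrix equation reduces to a scalar one is visible in \cite{Anderson} and is central to \cite{FKN}. Here the reduction is applied to the \emph{approximate} equation, where it replaces the stability analysis.

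\subsubsection{}
We compare the generalized resolvent with its minors by counting rank. This is a block form of a familiar estimate for ordinary resolvents (see \cite{BaiSilverstein}). It involves no inverses of diagonal blocks, and so the analysis of the self-consistent equation in \cite[\S6]{Anderson} is not needed.

\subsubsection{}
Uniformity in $z$ comes from the mean value property of analytic functions, in place of a Lipschitz estimate and a net. For quadratic forms we use the classical martingale decomposition (compare \cite{BaiSilverstein} and \cite{EYY}) and an inequality found in Pinelis \cite{Pinelis} and Rio \cite{Rio}, whose proof we include. These take the place of Whittle's theorem and a decoupling argument.

\subsection{Outline of the paper}
After fixing notation in \S\ref{section:Notation}, we treat the cubic in \S\ref{section:Cubic} and reduce the matrix equation to it in \S\ref{section:Stability}. A deterministic local law follows in \S\ref{section:Resolvent}. Probability enters only in \S\ref{section:Proof}, which completes the proof of Theorem \ref{Theorem:Main}. Corollary \ref{Corollary:Delocalization} is proved in the appendix, \S\ref{section:Appendix}, on which nothing else depends.

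\section{Notation}\label{section:Notation}

\subsection{Basic notation}
The symbols $\vee$ and $\wedge$ stand for maximum and minimum. The open upper half-plane is $\hhh$, and $\eta=\Im z$ throughout. Dependence on $z$ is usually suppressed. For a complex random variable $Z$ we put $\norm{Z}_p=(\Ebold|Z|^p)^{1/p}$.

\subsection{Matrix notation}
We write $\Mat_n$ for the complex $n$-by-$n$ matrices, $e_{jk}$ for the matrix units, $\norm{A}$ for the operator norm and $\hs{A}=(\trace AA^*)^{1/2}$ for the Hilbert-Schmidt norm. The trace is not normalized. Scalars are identified with multiples of the identity. An element $A$ of $\Mat_3\otimes\Mat_N$ is displayed as a $3$-by-$3$ array of $N$-by-$N$ blocks, and $A[j,k]\in\Mat_3$ is the matrix formed by the $(j,k)$ entries of these nine blocks.

\subsection{Constants}
The letters $c$ and $C$ denote positive \emph{absolute} constants, not necessarily the same at each occurrence. A scalar, vector or matrix is $O(x)$ if its norm is at most $Cx$.

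\section{Stability of the cubic equation}\label{section:Cubic}

Let $\omega=\sqrt{\sqrt5-2}=0.4858\ldots$. It will be important that $\omega<1/2$.

\begin{Proposition}\label{Proposition:Cubic}
For all $z\in\hhh$ we have
\begin{equation}\label{equation:Location}
|m|<1\quad\text{and}\quad|\Re m|<\omega.
\end{equation}
Moreover, there is an absolute constant $\delta\in(0,\frac1{100}]$ such that for all $z\in\hhh$ and $s\in\CC$,
\begin{equation}\label{equation:ScalarStability}
|s-m|\leq\delta\sqrt h\;\Rightarrow\;|s-m|\leq C|P(s)|/\sqrt h.
\end{equation}
\end{Proposition}

\subsection{A factorization}
Equation \eqref{equation:Cubic} says that $z=f(m)$, where $f(w)=(w^2+1)/(w^3-w)$. Put
$$q(s,w)=s^2w^2+(s+w)^2-1.$$
Clearing denominators and expanding, one finds that
\begin{equation}\label{equation:Factorization}
f(w)-f(s)=\frac{(s-w)\,q(s,w)}{(s^3-s)(w^3-w)}.
\end{equation}
For $w=m$ this becomes the following polynomial identity in $s$:
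\begin{equation}\label{equation:PFactorization}
(m^3-m)P(s)=(s-m)\,q(s,m).
\end{equation}
We also have
\begin{equation}\label{equation:Diagonal}
q(w,w)=w^4+4w^2-1=(w^2-\omega^2)(w^2+\omega^{-2})\quad\text{and}\quad f(\pm\omega)=\mp\zeta.
\end{equation}
To check the last equality, let $\varphi=(1+\sqrt5)/2$ and note that $\omega^2=\varphi^{-3}$, $(1+\omega^2)/(1-\omega^2)=\varphi$ and $\zeta^2=\varphi^5$.

\subsection{Proof of Proposition \ref{Proposition:Cubic}}
Taking $(s,w)=(\bar m,m)$ in \eqref{equation:Factorization} gives a formula also used in \cite[\S4]{Anderson}:
$$\Im z=\frac{1-|m|^4-4(\Re m)^2}{|m^3-m|^2}\,\Im m.$$
Hence $|m|^4+4(\Re m)^2<1=\omega^4+4\omega^2$, and \eqref{equation:Location} follows.

Let $w=\pm\omega$. By \eqref{equation:Factorization} and \eqref{equation:Diagonal} we have $f'(w)=0$, and $f$ has no pole within distance $1/4$ of $w$. So if $|m-w|\leq1/4$, Taylor's theorem gives
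$$h\leq|f(m)-f(w)|\leq C|m-w|^2.$$
If $|m-w|>1/4$, then $h\leq1\leq16|m-w|^2$. Thus both $|m-\omega|$ and $|m+\omega|$ are at least $c\sqrt h$. The larger of the two is at least $\omega$, and $|m^2+\omega^{-2}|\geq3$. By \eqref{equation:Diagonal} we conclude that $|q(m,m)|\geq c\sqrt h$.

Since $q$ is a polynomial and $|m|<1$, we have $|q(s,m)-q(m,m)|\leq C|s-m|$ for $|s-m|\leq1$. So if $\delta$ is small enough, $|s-m|\leq\delta\sqrt h$ implies $|q(s,m)|\geq c\sqrt h$. Now \eqref{equation:PFactorization} gives \eqref{equation:ScalarStability}. \qed

\section{Stability of the Schwinger-Dyson equation by elimination}\label{section:Stability}

\subsection{Definitions}
In $\Mat_3$ let $S_1=e_{12}+e_{21}$ and $S_2=e_{13}+e_{31}$, and put
$$\Phi(A)=S_1AS_1+S_2AS_2,$$
so that $\norm{\Phi(A)}\leq2\norm{A}$. Splitting $\CC^3$ as $\CC\oplus\CC^2$, put
$$J=\begin{bmatrix}0&1\\1&0\end{bmatrix},\quad
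\Lambda=\begin{bmatrix}z&0\\0&J\end{bmatrix},\quad
M=\begin{bmatrix}m&0\\0&-(J+m)^{-1}\end{bmatrix}.$$
For $s\in\CC$, $a\in\CC^2$ and $D\in\Mat_2$ we have
\begin{equation}\label{equation:Shape}
G=\begin{bmatrix}s&a^T\\a&D\end{bmatrix}
\;\Rightarrow\;
\Lambda+\Phi(G)=\begin{bmatrix}z+\trace D&a^T\\a&J+s\end{bmatrix}.
\end{equation}
The hermitian matrix $J$ has eigenvalues $\pm1$. So $\norm{M}\leq2$ by \eqref{equation:Location}, and for $s\neq\pm1$,
\begin{equation}\label{equation:Trace}
1+\left(z-\trace(J+s)^{-1}\right)s=1+zs-\frac{2s^2}{s^2-1}=\frac{P(s)}{s^2-1}.
\end{equation}
By \eqref{equation:Cubic}, \eqref{equation:Shape} and \eqref{equation:Trace}, $M$ solves the \emph{Schwinger-Dyson equation}
\begin{equation}\label{equation:SD}
1+(\Lambda+\Phi(M))M=0.
\end{equation}

\begin{Theorem}\label{Theorem:Stability}
Let $z\in\hhh$ and let $G_i,E_i\in\Mat_3$ for $i=1,\dots,N$. Suppose that $G=\frac1N\sum_iG_i$ has the form shown in \eqref{equation:Shape} and that
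\begin{equation}\label{equation:Approximate}
1+(\Lambda+\Phi(G)+E_i)G_i=0\quad\text{for all $i$.}
\end{equation}
Put $\Delta=\bigvee_i\norm{G_i-M}$ and $\epsilon=\bigvee_i\norm{E_i}$. If $\Delta\leq\frac1{100}$, then
\begin{equation}\label{equation:Reduction}
|P(s)|\leq C\epsilon\quad\text{and}\quad\Delta\leq C(|s-m|+\epsilon).
\end{equation}
Consequently
\begin{equation}\label{equation:Stability}
\Delta\leq\delta\sqrt h\;\Rightarrow\;\Delta\leq C\epsilon/\sqrt h.
\end{equation}
\end{Theorem}

\begin{proof}
We have $\norm{G_i}\leq3$ and $|s-m|\vee\norm{a}\leq\Delta$. By \eqref{equation:Location}, $|s|<2$ and $|\Re s|<0.496$, so
$$\norm{(J+2s)^{-1}}\leq125\quad\text{and}\quad\norm{(J+s)^{-1}}\leq2.$$
Averaging \eqref{equation:Approximate} over $i$ gives $1+(\Lambda+\Phi(G))G=O(\epsilon)$. By \eqref{equation:Shape}, the lower left, lower right and upper left blocks of this relation are
\begin{align*}
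(J+2s)a&=O(\epsilon),\\
1+aa^T+(J+s)D&=O(\epsilon),\\
1+a^Ta+(z+\trace D)s&=O(\epsilon).
\end{align*}
The first line gives $a=O(\epsilon)$. As $\norm{a}\leq1$, both $aa^T$ and $a^Ta$ are $O(\epsilon)$. The second line then gives $D=-(J+s)^{-1}+O(\epsilon)$. The third, with \eqref{equation:Trace}, gives $P(s)=O(\epsilon)$.

Since $(J+s)^{-1}-(J+m)^{-1}=O(|s-m|)$, the estimates for $a$ and $D$ also show that $G-M=O(|s-m|+\epsilon)$. Multiplying \eqref{equation:Approximate} on the left by $M$ and using \eqref{equation:SD}, we get
$$G_i-M=M\left(\Phi(G-M)+E_i\right)G_i=O(|s-m|+\epsilon).$$
This proves \eqref{equation:Reduction}, and \eqref{equation:Stability} follows by \eqref{equation:ScalarStability}.
\end{proof}

\section{The generalized resolvent and a deterministic local law}\label{section:Resolvent}

In this section $U,V\in\Mat_N$ are arbitrary hermitian matrices and $z\in\hhh$.

\subsection{The generalized resolvent $R$}
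Let $g=(UV+VU-z)^{-1}$ and $X=S_1\otimes U+S_2\otimes V$, and let $\Lambda^0$ be the value of $\Lambda$ at $z=0$. Direct multiplication shows that
\begin{equation}\label{equation:R}
R:=(X-\Lambda\otimes1)^{-1}
=\begin{bmatrix}-z&U&V\\U&0&-1\\V&-1&0\end{bmatrix}^{-1}
=WgW^*-\Lambda^0\otimes1,
\quad W=\begin{bmatrix}1\\V\\U\end{bmatrix}.
\end{equation}
Define $g_i$, $W_i$ and $R_i$ in the same way after deleting row and column $i$ from $U$ and from $V$. The remaining indices keep their labels.

\subsection{Objects built from $R$}
Put
\begin{gather*}
G_i=R[i,i],\quad G=\frac1N\sum_iG_i,\quad\widehat G_i=\frac1N\sum_{j\neq i}R_i[j,j],\quad
\Delta=\bigvee_i\norm{G_i-M},\\
Q_i=\sum_{j,k\neq i}X[i,j]R_i[j,k]X[k,i]-\Phi(\widehat G_i)-X[i,i],\\
\psi_i=\frac1{\sqrt N}+\frac{\norm{W_i}^2\hs{g_i}}{N},\qquad F_i=\frac{\norm{Q_i}}{\psi_i}.
\end{gather*}
These are continuous functions of $(U,V,z)$, and $Q_i$ is analytic in $z$. With $\delta$ from Proposition \ref{Proposition:Cubic}, define the absolute constant $\tau=35/\delta$, and let
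$$\RRR=\left\{z\;\Big|\;|\Re z|\leq\tau,\ \frac1N\leq\Im z\leq\tau\right\},\qquad
K=1\vee\bigvee_{i=1}^N\sup_{z\in\RRR}F_i(z).$$

\subsection{Two consequences of Schur's formula}
If a block matrix $T=(T_{jk})_{j,k=1}^2$ and its corner $T_{22}$ are invertible, then
$$T^{-1}=\begin{bmatrix}0&0\\0&T_{22}^{-1}\end{bmatrix}
+\begin{bmatrix}1\\-T_{22}^{-1}T_{21}\end{bmatrix}
(T_{11}-T_{12}T_{22}^{-1}T_{21})^{-1}
\begin{bmatrix}1&-T_{12}T_{22}^{-1}\end{bmatrix}.$$
Apply this to $X-\Lambda\otimes1$, with $T_{11}=X[i,i]-\Lambda$ and $T_{22}^{-1}=R_i$.

First, the upper left corner gives $-G_i^{-1}=\Lambda+\Phi(\widehat G_i)+Q_i$. This is \eqref{equation:Approximate} with
\begin{equation}\label{equation:Ei}
E_i=Q_i+\Phi(\widehat G_i-G).
\end{equation}
Also $G$ has the form shown in \eqref{equation:Shape}, because $\trace gV=\trace Vg$ and $\trace gU=\trace Ug$. So Theorem \ref{Theorem:Stability} applies, and we use its notation $s$ and $\epsilon$.

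Second, if $R_i$ is padded with zeros to the size of $R$, then $R-R_i$ has rank at most $3$. Each entry of $N(G-\widehat G_i)$ is the trace of one of the nine blocks of $R-R_i$. A trace is bounded by the rank times the norm, so
\begin{equation}\label{equation:Rank}
\Vert G-\widehat G_i\Vert\leq C(\norm{R}+\norm{R_i})/N.
\end{equation}

We can now state the deterministic local law.

\begin{Theorem}\label{Theorem:Deterministic}
There is an absolute constant $\theta\geq1$ such that, if $\norm{U}\vee\norm{V}\leq4$ and $z\in\RRR$, then
$$\frac{\theta^2K^2}{N}\leq h^2\eta\;\Rightarrow\;\Delta\leq\frac{\theta K}{\sqrt{Nh\eta}}.$$
\end{Theorem}

The proof needs one estimate for $\epsilon$.

\begin{Proposition}\label{Proposition:Error}
If $\norm{U}\vee\norm{V}\leq4$, $z\in\RRR$ and $\Delta\leq1$, then $\epsilon\leq CK/\sqrt{N\eta}$.
\end{Proposition}

\begin{proof}
We have $\norm{W}^2\vee\norm{W_i}^2\leq33$. Since $\eta\leq\tau$, formula \eqref{equation:R} gives $\norm{R}\vee\norm{R_i}\leq C/\eta$. Thus $G-\widehat G_i=O(1/(N\eta))$ by \eqref{equation:Rank}. As $N\eta\geq1$ and $\norm{G}\leq3$, it follows that $\widehat G_i=O(1)$. By the spectral theorem,
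$$\hs{g_i}^2=\frac{\Im\trace g_i}{\eta}=\frac{N\,\Im\big(\widehat G_i(1,1)\big)}{\eta}\leq\frac{CN}{\eta}.$$
Hence $\norm{Q_i}\leq K\psi_i\leq CK/\sqrt{N\eta}$, and \eqref{equation:Ei} gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{Theorem:Deterministic}}
By \eqref{equation:Stability} and Proposition \ref{Proposition:Error} there is an absolute constant $C_0\geq1$ such that, everywhere on $\RRR$,
\begin{equation}\label{equation:Improvement}
\Delta\leq\delta\sqrt h\;\Rightarrow\;\Delta\leq\frac{C_0K}{\sqrt{Nh\eta}}.
\end{equation}
Take $\theta=2C_0/\delta$. Suppose that $\theta^2K^2/N\leq h^2\eta$ at $z$. Since $h$ does not decrease as $\eta$ increases, this inequality holds on the whole vertical segment from $z$ to the top of $\RRR$. On the segment, the last member of \eqref{equation:Improvement} is therefore at most $\delta\sqrt h/2$. So the continuous function $\Delta/\sqrt h$ takes no value in $(\delta/2,\delta]$ there.

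By \eqref{equation:R} we have $\norm{G_i+\Lambda^0}\leq33/\eta$. Since $J-(J+m)^{-1}=mJ(J+m)^{-1}$, we also have $\norm{M+\Lambda^0}\leq2|m|\leq2/\eta$. At the top of the segment, where $h=1$, this gives $\Delta/\sqrt h\leq35/\tau=\delta$. By the intermediate value theorem $\Delta/\sqrt h\leq\delta/2$ on the whole segment. Applying \eqref{equation:Improvement} at $z$ finishes the proof. \qed

\section{Proof of Theorem \ref{Theorem:Main}}\label{section:Proof}

\subsection{Choice of $\Kbold$}
Let $U$ and $V$ now satisfy \eqref{equation:Moments}--\eqref{equation:Variance}, and set $\Kbold=\theta K$. Every $z$ in statement (i) has $\eta\geq1/N$ and so lies in $\RRR$. The $(1,1)$ entry of $G_i-M$ is $g(i,i)-m$. So (i) follows from Theorem \ref{Theorem:Deterministic}. For (ii) we bound the moments of $\Kbold$, starting from a standard inequality.

\begin{Proposition}\label{Proposition:Bilinear}
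Let $p\geq2$ and $B\in\Mat_n$. Let $(x_j,y_j)$, $j=1,\dots,n$, be independent pairs of centered complex random variables with $\norm{x_j}_{2p}\vee\norm{y_j}_{2p}\leq\sigma$. (The two members of a pair may be dependent.) Then
$$\Big\Vert\sum_{j,k}B(j,k)(x_jy_k-\Ebold x_jy_k)\Big\Vert_p\leq6p\,\sigma^2\hs{B}.$$
\end{Proposition}

\begin{proof}
We first show that complex martingale differences $d_k\in L^p$ satisfy
\begin{equation}\label{equation:Martingale}
\Big\Vert\sum_kd_k\Big\Vert_p^2\leq2p\sum_k\norm{d_k}_p^2
\end{equation}
(see \cite{Pinelis}, \cite{Rio}). Let $Y,Z\in L^p$ be real, with $\Ebold(Z|Y)=0$ and $\norm{Y}_p>0$. The function $u(t)=\Ebold|Y+tZ|^p$ is convex with $u'(0)=0$, so it is positive. By H\"older's inequality,
$$(u^{2/p})''\leq\frac2p\,u^{2/p-1}u''=2(p-1)\,u^{2/p-1}\,\Ebold\left(|Y+tZ|^{p-2}Z^2\right)\leq2(p-1)\norm{Z}_p^2.$$
Integrating twice gives $\norm{Y+Z}_p^2\leq\norm{Y}_p^2+(p-1)\norm{Z}_p^2$, which also holds if $Y=0$. Induction, applied to real and imaginary parts separately, proves \eqref{equation:Martingale}.

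Now split the sum into the parts $j<k$, $j>k$ and $j=k$. The first is the sum of the martingale differences $d_k=y_k\sum_{j<k}B(j,k)x_j$. By independence and \eqref{equation:Martingale} we have $\norm{d_k}_p^2\leq2p\sigma^4\sum_j|B(j,k)|^2$. A second use of \eqref{equation:Martingale} bounds the $p$-norm of this part by $2p\sigma^2\hs{B}$. The part $j>k$ is symmetric. The part $j=k$ has independent centered terms, so its $p$-norm is at most $2\sqrt{2p}\,\sigma^2\hs{B}\leq2p\sigma^2\hs{B}$.
\end{proof}

\subsection{Moments at a fixed point}
Let $\gamma=2\alpha_0+1$. Fix $i$, $p\geq2$ and $z\in\hhh$. Condition on the entries of $U$ and $V$ outside row and column $i$. This fixes $R_i$ and $\psi_i$ and does not change the law of the $i$th rows. Since $X[i,j]=U(i,j)S_1+V(i,j)S_2$, conditions \eqref{equation:Independence} and \eqref{equation:Variance} give
$$\Ebold\left(X[i,j]\,A\,X[k,i]\right)=\frac{\delta_{jk}}{N}\,\Phi(A)\quad\text{for $j,k\neq i$ and $A\in\Mat_3$.}$$
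So $\Phi(\widehat G_i)$ is the conditional mean of the double sum in $Q_i$. Each entry of $Q_i+X[i,i]$ is therefore a sum of four forms of the kind in Proposition \ref{Proposition:Bilinear}. In these forms $x_j$ is $U(i,j)$ or $V(i,j)$, $y_j$ is $U(j,i)$ or $V(j,i)$, and $B$ is zero or one of the nine blocks of $R_i$. By \eqref{equation:Moments} we may take $\sigma^2=(2p)^{2\alpha_0}\alpha_1/N$, and by \eqref{equation:R},
$$\hs{B}\leq\hs{R_i}\leq\norm{W_i}^2\hs{g_i}+\sqrt{2N}\leq2N\psi_i.$$
The entries of $X[i,i]$ have $p$-norm at most $p^{\alpha_0}\sqrt{\alpha_1/N}\leq p^{\alpha_0}\alpha_1\psi_i$. Summing over the entries, dividing by $\psi_i$ and removing the conditioning, we get
\begin{equation}\label{equation:Pointwise}
\norm{F_i(z)}_p\leq C\alpha_1(2p)^\gamma.
\end{equation}

\subsection{Moments of the supremum}
Let $z\in\RRR$. The disc of radius $1/(2N)$ about $z$ lies in $\Omega=\{w\in\hhh\mid|\Re w|\vee\Im w\leq\tau+1\}$. For $w$ in the disc and real $\lambda$ we have $|\lambda-w|\geq|\lambda-z|/2$, so $\psi_i(w)\leq2\psi_i(z)$ by the spectral theorem. Since $Q_i(z)$ is the mean of $Q_i$ over the disc, $F_i(z)$ is at most twice the mean of $F_i$ over the disc. The disc has area at least $1/(2N^2)$, so Jensen's inequality gives
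$$K^p\leq1+2^{p+1}N^2\sum_{i=1}^N\int_\Omega F_i(w)^p\,d^2w,$$
where $d^2w$ is area measure. Taking expectations and using \eqref{equation:Pointwise}, we obtain
$$\Ebold\Kbold^p\leq N^3(Lp)^{\gamma p}\quad\text{for all $p\geq2$,}$$
with $L$ depending only on $\alpha_0$ and $\alpha_1$.

\subsection{End of the proof}
Given $t>0$, let $p=t/(eL)$. If $p\geq2$, Markov's inequality gives
$$\Pr(\Kbold>t^\gamma)\leq N^3(Lp/t)^{\gamma p}=N^3e^{-\gamma p}\leq N^3e^{-p}.$$
If $p<2$, the probability is at most $1\leq e^{2-p}$. So (ii) holds with $\beta=1/(eL)$, and Theorem \ref{Theorem:Main} is proved. \qed

\section{Appendix: Delocalization up to the edge}\label{section:Appendix}

We return to the setting of \S\ref{section:Resolvent}, with $\norm{U}\vee\norm{V}\leq4$, and put $\xi=\theta K/\sqrt{N\eta}$. Theorem \ref{Theorem:Deterministic} covers the points of $\RRR$ where $\xi\leq h$, and gives $\Delta\leq\xi/\sqrt h\leq\sqrt\xi$ there. Where $\xi>h$ we use the quadratic term of \eqref{equation:PFactorization}, as is customary for the weak local semicircle law (compare \cite[\S5]{BenaychKnowles}).

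\begin{Theorem}\label{Theorem:Edge}
There are absolute constants $\xi_0\in(0,1)$ and $C_1\geq1$ such that $\Delta\leq C_1\sqrt\xi\leq1$ at every point of $\RRR$ where $\xi\leq\xi_0$.
\end{Theorem}

\begin{proof}
Write
$$q(s,w)=q(w,w)+(s-w)\,r(s,w),\quad\text{where}\quad r(s,w)=(w^2+1)s+w^3+3w.$$
For $w=\pm\omega$ we have $q(w,w)=0$ and $|r(m,w)|\geq\omega^3+3\omega-\omega^2-1>1/4$. So \eqref{equation:Factorization} gives $|m-w|^2\leq8|z-f(w)|$. With \eqref{equation:Location} and \eqref{equation:Diagonal} this yields $|q(m,m)|\leq C\sqrt h$.

Let $\delta_1=1/(8\tau)$. By \eqref{equation:Cubic} and \eqref{equation:Location} we have $|m|\geq1/(1+2|z|)\geq2\delta_1$ on $\RRR$. So if $|s-m|\leq\delta_1$, then
$$|r(s,m)|\geq|2m(m^2+2)|-2|s-m|\geq2\delta_1.$$

Suppose that $h\leq\xi\leq1$ and $\Delta\leq\delta_1$. Then $\epsilon\leq C\xi$ by Proposition \ref{Proposition:Error}, and \eqref{equation:PFactorization} and \eqref{equation:Reduction} give
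$$2\delta_1|s-m|^2\leq2|P(s)|+|q(m,m)|\,|s-m|\leq C\xi+C\sqrt\xi\,|s-m|.$$
Hence $|s-m|\leq C\sqrt\xi$, and by \eqref{equation:Reduction} we get $\Delta\leq C_1\sqrt\xi$ with an absolute $C_1\geq1$.

Define $\xi_0$ by $C_1\sqrt{\xi_0}=\delta_1/2$. It remains to show that $\Delta\leq\delta_1$ at any point of $\RRR$ where $h<\xi\leq\xi_0$. Move upward from such a point until $h=\xi$ for the first time. This happens within $\RRR$, since $\xi$ decreases and $h=1$ at the top. On this segment $h\leq\xi\leq\xi_0$, so $\Delta$ takes no value in $(\delta_1/2,\delta_1]$. At the upper end $\Delta\leq\sqrt\xi\leq\delta_1/2$. By continuity $\Delta\leq\delta_1/2$ on the whole segment.
\end{proof}

\subsection{Proof of Corollary \ref{Corollary:Delocalization}}
Let $\lambda$ be the eigenvalue of $v$, so that $|\lambda|\leq32\leq\tau$. Put $\eta=\Kbold^2/(\xi_0^2N)$. It suffices to show that $|v(i)|^2\leq2\eta$, and we may assume that $\eta\leq1$. Then $z=\lambda+\ii\eta$ lies in $\RRR$ and $\xi=\xi_0$. By the spectral theorem, \eqref{equation:Location} and Theorem \ref{Theorem:Edge},
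$$|v(i)|^2\leq\eta\,\Im\big(g(i,i)\big)\leq\eta\,(|m|+\Delta)\leq2\eta.$$
This proves the corollary. \qed

\end{document}
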